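# Infinitely many attractors for interval maps with one Lorenz singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A piecewise $C^2$ interval map whose one-sided critical exponents are all at least $1$ has finitely many non-periodic attractors, by theorems of Brandão–Palis–Pinheiro and of Pinheiro. We show that a single exponent $\alpha<1$ destroys this conclusion, whatever the value of $\alpha$. The examples are piecewise affine except for one branch $x^\alpha$. They have infinitely many non-periodic attractors, which are not transitive and meet a horseshoe in any prescribed sequence of subshifts. In the same family there is a map for which the points of a set of positive Lebesgue measure have pairwise different omega-limit sets. When all exponents equal $1$, we prove that the attractors of wandering intervals are transitive and that their number is at most twice the number of discontinuities.

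## 1. Introduction

For smooth interval maps with non-flat critical points, the classification of attractors grew out of the proof that wandering intervals do not exist. Guckenheimer [G] treated S-unimodal maps. Lyubich [L] and Blokh and Lyubich [BL] described the topological attractors of multimodal maps, and van Strien and Vargas [SV] obtained finitely many non-periodic metric attractors.

Return maps of flows with singularities are discontinuous, and they may have wandering intervals. Brandão, Palis and Pinheiro [BPP] showed that the number of non-periodic metric attractors is still finite, and Pinheiro [P] proved the same for topological attractors. These theorems assume no expansion and no condition on recurrence. They do require the map to look like $|x|^\beta$ with $\beta\ge1$ on each side of each exceptional point.

A saddle produces an exponent smaller than $1$ just as naturally, as it does in the classical Lorenz attractor. For maps with such singularities, the finiteness results known to us assume growth of derivatives [ALV, C], and so does the exclusion of wandering intervals in [CD]. Since a singularity only adds expansion, one might expect the unconditional theorems to extend to it.

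Our main result is that they do not extend to any exponent $\alpha<1$ (Theorem A). In the metric setting even countably many attractors may fail to describe almost every orbit (Theorem B).

Pinheiro [P] also asks whether the attractors of discontinuous maps are transitive. Outside homtervals this follows from work of Willms [W]: a generic point is attracted to a transitive cycle of intervals or to a minimal Cantor set. For wandering intervals we prove that the answer is yes when all exponents equal $1$ (Theorem C), and no when one exponent is smaller than $1$.

The mechanism behind the examples is that $t\mapsto1-t^\alpha$ strictly contracts the hyperbolic metric of $(0,1)$ when $\alpha<1$. Repeated returns of the singular orbit therefore create branches that squeeze most of a tiny interval onto a prescribed spot at macroscopic scale. The Koebe principle forbids this for exponents $\ge1$. A contracting discontinuity then feeds intervals of fixed size into these tiny intervals.

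Several ingredients are borrowed. Chaining a sequence of domains by infinitely many perturbations is the idea of Colli and Vargas [CV], developed by Kiriki and Soma [KS] for surface diffeomorphisms. Unfolding a periodic orbit through a discontinuity is the classical source of Cherry attractors. Lemma 4.2 is a version of Hall's argument on sums of Cantor sets [Ha]. The proof of Theorem C follows the endpoints of monotone branches, as in [Ho, W], and a related result for piecewise contractions is in [CCG].

Our parameters come from infinitely many bifurcations, so the examples do not contradict Palis's conjecture on typical systems. We also do not settle the transitivity question for exponents larger than $1$.

## 2. Notation and statement of the main results

Let $\mathcal C\subset(0,1)$ be finite and let $f:[0,1]\setminus\mathcal C\to[0,1]$ be a $C^2$ local diffeomorphism. Its **branches** are its restrictions to the components of $[0,1]\setminus\mathcal C$. We write $f(c^\pm)$ for one-sided limits.

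The map has **exponent** $\beta>0$ on one side of $c\in\mathcal C$ if there $f(x)=v\pm|\varphi(x)|^\beta$, where $\varphi$ is a $C^2$ diffeomorphism up to $c$ and $\varphi(c)=0$. An exponent $\beta<1$ is a **Lorenz singularity**. The maps of [BPP, P] have all exponents $\ge1$.

The omega-limit set $\omega(x)$ is taken to be empty if the orbit of $x$ meets $\mathcal C$. A compact set $A$ is **forward invariant** if $f(A\setminus\mathcal C)\subset A$. Its **basin** is $\beta(A)=\{x:\emptyset\ne\omega(x)\subset A\}$.

As in [M, P], such a set is a **topological attractor** if $\beta(A)$ and $\beta(A)\setminus\beta(A')$ are non-meager for every compact forward invariant $A'\subsetneq A$. It is a **metric attractor** if these sets have positive Lebesgue measure. It is **transitive** if it contains a dense forward orbit.

A **homterval** is an open interval none of whose iterates meets $\mathcal C$. It is a **wandering interval** if its itinerary through the branch domains is not eventually periodic. Equivalently, its iterates are pairwise disjoint and it is not attracted to a periodic-like orbit.

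All points of a wandering interval $J$ have the same omega-limit set $\omega(J)$, which is infinite and nowhere dense. Being the omega-limit set of every point of an open set, $\omega(J)$ is both a topological and a metric attractor.

**Theorem A (Infinitely many non-periodic attractors).** *For every $0<\alpha<1$ there is a three-parameter family $f_\mu:[0,1]\setminus\mathcal C\to[0,1]$, with $\mathcal C$ finite, such that:*

1. *one branch has the form $v+K(x-s)^\alpha$, and all the others are affine and non-constant;*
2. *$f_\mu^n$ has finitely many fixed points for all $n$ and $\mu$;*
3. *there is an expanding Cantor set $\Sigma$, independent of $\mu$, on which $f_\mu$ is conjugate to the one-sided full $2$-shift;*
4. *for every sequence $X_1,X_2,\dots$ of nonempty compact forward invariant subsets of $\Sigma$, some $f_\mu$ has wandering intervals $J_1,J_2,\dots$ with*
$$\omega(J_j)\cap\Sigma=X_j\qquad\text{for all }j.$$
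*Each $\omega(J_j)$ has an isolated point and is not transitive.*

Taking distinct $X_j$ gives infinitely many non-periodic attractors, topological and metric at once. None of them is a Cantor set or a cycle of intervals. By items 1 and 2, the only hypothesis of [P, Theorem A] that fails is the bound on one exponent.

**Theorem B (No countable decomposition into attractors).** *For every $0<\alpha<1$, the family of Theorem A contains a map with a Cantor set $Y$ of positive Lebesgue measure such that the sets $\omega(x)$, $x\in Y$, are nonempty and pairwise different.*

**Theorem C (Transitivity for exponent one).** *Suppose that each branch of $f$ extends to a $C^2$ diffeomorphism of the closure of its domain. Then $\omega(J)$ is a transitive Cantor set for every wandering interval $J$, and at most $2\#\mathcal C$ different sets arise in this way.*

For general exponents $\ge1$, the bound given in [P] for these sets is $2^{2\#\mathcal C}$.

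## 3. A three-parameter family

Fix $0<\alpha<1$. Let $t_*\in(0,1)$ be the fixed point of $\tau(t)=1-t^\alpha$, and put $\theta=t_*^\alpha$. Choose a prime $N\ge11$ such that
$$N\alpha\ge8,\qquad L:=\frac{N-4}{N-1}\ge\max\{\theta,1-\theta\}.\tag{1}$$

Call the four open quarters of $[0,1]$ the **blocks** $E,H,S,F$, in this order. Each block has its own increasing affine coordinate, ranging over $(0,1)$ in $E$ and $H$, and over $(-1,1)$ in $S$ and $F$. Let $s$ and $c$ be the origins of $S$ and $F$, and let $S^\pm$, $F^\pm$ be their positive and negative halves. Set
$$E_i=\Big(\frac iN,\frac{i+1}N\Big)\subset E,\qquad H_i=\Big(\frac i5,\frac{i+1}5\Big)\subset H,\qquad B=\Big(-\frac12,-\frac14\Big)\subset F .$$

For $\mu=(a,b,u)$, the map $f=f_\mu$ has the following branches.

| Domain | Branch |
|---|---|
| $E_i$, $0\le i\le N-4$ | $x\mapsto Nx-i\in E$ |
| the two halves of $E_{N-3}$ | affine onto $E$, with slopes $2N$ and $-2N$ |
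| $E_{N-2}$ | increasing affine onto $S$ |
| $E_{N-1}$ | increasing affine onto $H$ |
| $H_1$, $H_3$ | increasing affine onto $H$ |
| $H_0$, $H_2$, $H_4$ | increasing affine onto $B$ |
| $S^+$ | $x\mapsto u+x^\alpha/4\in E$ |
| $S^-$ | $x\mapsto -1/2-x/4\in F$ |
| $F^+$ | $x\mapsto b+x/4\in E$ |
| $F^-$ | $x\mapsto a+x/2\in F$ |

The set $\mathcal C$ consists of the endpoints of these domains other than $0,1\in[0,1]$, where $f$ is extended by continuity. The point $o=1/(N-1)\in E_1$ is fixed. We take $\mu$ in a small neighborhood of $\mu_*=(0,o,o)$.

Let $\Sigma$ be the set of points that never leave $H_1\cup H_3$, coded by the symbols $0$ and $1$. Items 1 and 3 of Theorem A are then clear.

**Lemma 3.1.** *Each $f_\mu^n$ has finitely many fixed points.*

*Proof.* Consider one of the finitely many branches $g$ of $f^n$ that send part of a block into the same block.

If $g$ uses the branch on $S^+$, it has positive Schwarzian derivative, so $|Dg|^{-1/2}$ is strictly concave. Then $Dg=1$ at most twice, and $g$ has at most three fixed points.

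Otherwise $g$ is affine. If its itinerary avoids $E$, then it stays in $H$ or in $F^-$, and the slope is $5^n$ or $2^{-n}$. If the itinerary meets $E$, the slope is, up to sign, a positive power of $N$ times integer powers of $2$ and $5$. In no case is the slope $1$. ∎

A point is **parked** if its orbit stays in $(E\cup S^+)\setminus\mathcal C$ and lands on $o$. This notion depends only on $u$. By the implicit function theorem, a parked point has an analytic continuation that is parked for all nearby $u$.

Parked points accumulate on $o$ from both sides: take the base $N$ expansions $1^j0111\ldots$ and $1^j2111\ldots$. We call $u$ **admissible** if the point $u=f(s^+)$ is parked.

**Lemma 3.2.** *If $u_0$ is admissible and $f^n(u_0)=o$, then $u\mapsto f_u^n(u)$ has nonzero derivative at $u_0$.*

*Proof.* The derivative is
$$Df^n(u_0)\Big(1+\sum_{i<n,\ f^i(u_0)\in S^+}\frac1{Df^{i+1}(u_0)}\Big).$$
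All slopes in $E$ exceed $1$ in absolute value. Each visit to $S^+$ follows a step of slope $2N$, and $Df\ge\alpha/4$ on $S^+$. By (1), the $k$-th term of the sum has absolute value at most $4^{-k}$. ∎

For $i,j\ge1$, a **long branch of type $(i,j)$** applies the branch on $E_1$ exactly $j$ times, and then applies $i$ branches on halves of $E_{N-3}$. It maps an interval lying within $N^{-j}$ of $o$ affinely onto $E$, with slope $\pm N^j(2N)^i$. Both signs are available. Following it by the branch on $E_{N-2}$ gives a long branch onto $S$.

## 4. Contraction produced by the singularity

Everything in this section takes place in $E\cup S^+$ until an orbit enters $H$, so only the parameter $u$ matters.

**Lemma 4.1.** *Let $u_0$ be admissible, and let $P\ne\tilde P$ be parked points, both in $E$ or both in $S^+$. There is $C>0$ with the following property. For each fixed $i\ge1$ and all large $j$, there are an admissible $u=u_0+O(N^{-j})$, a parked point $r\in S^+$ and an integer $m$ such that, as $j\to\infty$,*
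$$r^\alpha\sim C\,N^{-j}(2N)^{-i},\qquad f_u^m(rt)\longrightarrow P+(\tilde P-P)t^\alpha\quad\text{uniformly in }t\in(0,1].$$
*The iterates of $(0,r]$ before time $m$ lie in $(E\cup S^+)\setminus\mathcal C$.*

*Proof.* Let $f^n(u_0)=o$, and let $\Phi_u$ be the local diffeomorphism $f_u^n$ near $u_0$. Let $G$ be a long branch of type $(i,j)$ onto the block containing $P$. Choose its orientation so that $DG\cdot D\Phi_{u_0}(u_0)$ has the sign of $\tilde P-P$.

Write $P(u)$, $\tilde P(u)$ for the continuations. Since $G^{-1}(P(u))$ is within $N^{-j}$ of $o$, Lemma 3.2 gives $u=u_0+O(N^{-j})$ with $G(\Phi_u(u))=P(u)$. This $u$ is admissible. Uniformly for $x^\alpha=O(N^{-j})$,
$$G\big(\Phi_u(u+x^\alpha/4)\big)=P(u)+\tfrac14\,DG\cdot D\Phi_{u_0}(u_0)\,x^\alpha\,(1+o(1)).$$
Let $r$ be the value of $x$ at which the left side equals $\tilde P(u)$. Then $r$ is parked, and both asymptotic formulas follow.

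The iterates of $(0,r]$ first stay close to the finite orbit of $u_0$, and then lie in the domain of $G$ and its images. This proves the last assertion. ∎

**Lemma 4.2.** *For every nonempty open $V\subset(0,L)$ there are distinct parked points $P,\tilde P\in E$ with $(1-\theta)P+\theta\tilde P\in V$.*

*Proof.* Let $\mathcal D=\{(1-\theta)d+\theta\tilde d:\ d,\tilde d\in\{0,\dots,N-4\}\}$. This set contains $0$ and $N-4$, and its gaps are at most $\max\{\theta,1-\theta\}\le L$.

If $x\in[0,L]$, then $Nx\in[0,N-4+L]$, so $Nx-e\in[0,L]$ for some $e\in\mathcal D$. Iterating, we write $x=(1-\theta)P+\theta\tilde P$, where all base $N$ digits of $P$ and $\tilde P$ lie in $\{0,\dots,N-4\}$.

Take $x\in V$ and replace all sufficiently late digits of both points by $1$. If the two points coincide, change one late digit. The resulting points are parked. ∎

Let $A\subset(0,1)$ be a compact interval and let $U\subset H$ be open and nonempty. A parked point $r\in S^+$ is a **chute** for $(A,U)$ if some iterate maps $rA=\{rt:t\in A\}$ into $U$, and all earlier iterates of $rA$ lie in $(E\cup S^+)\setminus\mathcal C$. The continuation of a chute is a chute for all nearby $u$.

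**Proposition 4.3.** *Let $u_0$ be admissible, and let $A$, $U$ and $\varepsilon>0$ be given. Arbitrarily close to $u_0$ there is $\bar u$ with the following property. For every sufficiently small $\zeta>0$, some admissible $u=\bar u+O(\zeta^\alpha)$ has a chute $r$ for $(A,U)$ with $|r/\zeta-1|<\varepsilon$.*

*Proof.* The two-step branch $E_1\to E_{N-1}\to H$ pulls $U$ back to an open set $V\subset E_1\subset(0,L)$. Apply Lemma 4.1 to the points given by Lemma 4.2. The limit map sends $t_*$ into $V$. Hence admissible values arbitrarily close to $u_0$ have a chute for $(A_0,U)$, where $A_0$ is a fixed small compact neighborhood of $t_*$.

In the coordinate $\log\frac t{1-t}$, the derivative of $\tau$ has absolute value
$$\frac{\alpha(1-t)}{1-t^\alpha}<1,$$
by strict concavity of $t^\alpha$. So $\tau$ is a uniform contraction on each ball about $t_*$ in this coordinate. We can therefore choose compact intervals $A_1,\dots,A_l\subset(0,1)$, with $l\ge1$, such that
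$$\tau(A_{k+1})\subset\operatorname{int}A_k,\qquad A\subset A_l .$$

Suppose that an admissible $u$ has a chute $r$ for $(A_k,U)$. Some iterate maps a right neighborhood of $s$ onto a one-sided neighborhood of $o$, so parked points $\tilde r$ accumulate on $s^+$. Apply Lemma 4.1 with $P=r$ and $\tilde P=\tilde r$. The limit map is
$$t\longmapsto r\Big(\tau(t)+\frac{\tilde r}r\,t^\alpha\Big).$$
If $\tilde r/r$ is small, it sends $A_{k+1}$ into the interior of $rA_k$. Thus, for each $i$ and all large $j$, the new point given by Lemma 4.1 is a chute for $(A_{k+1},U)$.

Perform this step $l-1$ times, with arbitrarily small changes of parameter, and call the result $\bar u$. One more step gives admissible values $u=\bar u+O(N^{-j})$ with chutes $r$ for $(A,U)$ satisfying
$$\alpha\log r=\log C-j\log N-i\log(2N)+o(1).$$
The number $\log(2N)/\log N$ is irrational. So finitely many values of $i$ make $i\log(2N)$ as dense modulo $\log N$ as we wish. For every small $\zeta$ we can then choose one of these $i$, and a large $j$, with $|r/\zeta-1|<\varepsilon$. For this choice $N^{-j}=O(\zeta^\alpha)$. ∎

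## 5. Renormalization at the discontinuity

A parameter $\mu$ is **good**, with **tape** a compact interval $T\subset B$, if $u$ and $b$ are parked and there are iterates $\psi=f^n$, $g=f^q$, $\phi=f^l$, with $n,q\ge1$ and $l\ge0$, satisfying the following conditions.

- **(G1)** The point $y=\psi(s^-)$ lies in $F^-$. The map $g$ is defined on $[y,0)\subset F^-$, with $g(c^-)=c$ and $0<Dg<1$ on $[y,0]$. The map $\phi$ is increasing on $T$, and $\phi(T)\subset(y,g(y))$.
- **(G2)** The points $f^i(s^-)$ for $1\le i\le n$, the closures of $f^i([y,0))$ for $1\le i<q$, and the intervals $f^i(T)$ for $0\le i\le l$ are disjoint from $\mathcal C\cup H$.
- **(G3)** If $1\le i<q$ and $f^i(c^-)\in F^-$, then $f^i$ is increasing at $c^-$. If $1\le i\le n$ and $f^i(s^-)\in F^-$, then $f^i$ is decreasing at $s^-$.

Thus $c$ is periodic and attracting on its left, and the tape is sent into a fundamental domain of its basin. The parameter $\mu_*$ is good with any tape: take $n=q=1$, $l=0$ and $y=-1/2$.

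For nearby parameters, $\psi$, $g$ and $\phi$ denote the same compositions of branches. We extend $\psi$ and $g$ analytically across $s$ and $c$, and all three maps depend analytically on $\mu$. Apart from the equation $g(0)=0$, conditions (G1)–(G3) are open. By (G3),
$$\partial_a\,g(0)=\sum_i\frac{Dg(0)}{Df^{i+1}(c^-)}>0,\tag{2}$$
where the sum runs over $i=0$ and those $1\le i<q$ with $f^i(c^-)\in F^-$. Hence, after any small change of $b$ and $u$, a small change of $a$ restores $g(0)=0$.

For nearby parameters, $g$ is a uniform increasing contraction of a fixed interval $I$ containing $[y,0]$ in its interior. Let $z_\mu$ be its fixed point and $\lambda_\mu$ its multiplier. The Koenigs limit
$$\kappa_\mu=\lim_{k\to\infty}\lambda_\mu^{-k}(g^k-z_\mu)\tag{3}$$
converges in $C^1(I)$, uniformly in $\mu$, because $Dg(g^i(x))/\lambda_\mu\to1$ exponentially fast. So $\kappa_\mu$ depends continuously on $\mu$ in $C^1(I)$, and $D\kappa_\mu>0$.

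When $g(0)=0$, define the **position** of $x\in T$ by
$$\pi(x)=\frac{\kappa_\mu(\phi(x))-\kappa_\mu(y)}{\kappa_\mu(g(y))-\kappa_\mu(y)}\in(0,1).$$
It is increasing in $x$ and continuous in $\mu$.

A compact interval $Q$ **enters** an open set $U\subset H$ if some iterate maps $Q$ into $U$, and all earlier iterates of $Q$ avoid $\mathcal C\cup H$. This is an open condition on $\mu$.

**Proposition 5.1.** *Let $\mu$ be good with tape $T$. Let $Q,\tilde T\subset T$ be disjoint compact intervals, with $Q$ to the left of $\tilde T$, and let $U\subset H$ be open and nonempty. Then arbitrarily close to $\mu$ there are good parameters with tape $\tilde T$ for which $Q$ enters $U$.*

*Proof.* Choose $w$ and $\varepsilon>0$ with
$$\max\pi(Q)<(1-\varepsilon)w,\qquad (1+\varepsilon)w<\min\pi(\tilde T).$$
Choose a compact interval $A\subset(0,1)$ whose interior contains $1-\pi(x)/\bar w$ whenever $x\in Q$ and $|\bar w/w-1|\le\varepsilon$. These conditions persist for nearby parameters with $g(0)=0$.

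*Step 1: connecting $c^+$ to $s$.* Since $b$ is parked, some iterate maps a neighborhood of $b$ diffeomorphically onto a neighborhood of $o$. Using a long branch onto $S$, change $b$ by an arbitrarily small amount so that an iterate $h=f^m$ satisfies $h(c^+)=s$. The intermediate points lie in $(E\cup S^+)\setminus\mathcal C$. Choose the orientation of the long branch so that $h$ is decreasing at $c^+$.

Extend $h$ analytically across $c$. It does not depend on $a$, and $\partial_bh(0)\ne0$.

Now move $u$ to a value $\bar u$ given by Proposition 4.3 for $A$, $U$, $\varepsilon$. Adjust $b$ to keep $h(0)=0$, and then $a$ to keep $g(0)=0$. We obtain $\bar\mu=(\bar a,\bar b,\bar u)$, as close to $\mu$ as we wish.

From now on $\lambda$, $\kappa$, $y$, $\pi$ and $\Lambda=|Dh(0)|$ refer to $\bar\mu$. Asymptotic notation refers to $k\to\infty$.

*Step 2: the new parameter.* Put
$$p_k=(1-\lambda)\lambda^k|\kappa(y)|.$$
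Proposition 4.3, with $\zeta=w\Lambda p_k$, gives an admissible $u=\bar u+O(\lambda^{\alpha k})$ and a chute $r$ for $(A,U)$. Choose $b=\bar b+O(\lambda^{\alpha k})$ with $h(0)=r$. Then $b$ is parked, because $r$ is.

By (2), the number $p=g(0)$ sweeps $[p_k/2,2p_k]$ as $a$ runs through an interval within $O(\lambda^{\alpha k})$ of $\bar a$. For these parameters the fixed point of $g$ is $p/(1-\lambda)+o(\lambda^k)$. Its multiplier is $\lambda+O(\lambda^{\alpha k})$, and the $k$-th power of this multiplier is $\lambda^k(1+o(1))$. So (3) gives, uniformly in $a$,
$$g^k=\frac p{1-\lambda}+\lambda^k\big(\kappa+o(1)\big)\qquad\text{in }C^1(I).\tag{4}$$

Since $\psi(h(p))\to y$, it follows that
$$g^k(\psi(h(p)))=\frac{p-p_k}{1-\lambda}+o(\lambda^k).$$
By the intermediate value theorem we can choose $a$ so that
$$g^k(\psi(h(p)))=0,\qquad p\sim p_k.\tag{5}$$
These parameters tend to $\bar\mu$. Along a subsequence, $r/(\Lambda p)\to\bar w$ with $|\bar w/w-1|\le\varepsilon$. We show that every sufficiently late parameter in this subsequence has the required properties.

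*Step 3: the orbit of the tape.* At $\bar\mu$ we have $\kappa(g(y))=\lambda\kappa(y)$. So (4) and (5) give, uniformly for $x\in T$,
$$g^k(\phi(x))=p\,\big(\pi(x)+o(1)\big)\in(0,p).$$
As $g(0)=p$ and $g$ is increasing, $g^i(\phi(x))<0$ for $i<k$. Thus this orbit of the extended map $g$ is a true orbit of $f$. Applying $h$, we get
$$h\big(g^k(\phi(x))\big)=r\Big(1-\frac{\pi(x)}{\bar w}+o(1)\Big).\tag{6}$$
For $x\in Q$ this point lies in $rA$. Since $r$ is a chute, $Q$ enters $U$. For $x\in\tilde T$ the point (6) lies in $S^-$.

*Step 4: the new parameter is good.* Let $x_0\sim\bar wp$ be the zero of $h$, and note that $x_0<p$. The map $h$ sends $(x_0,p]\subset F^+$ into $S^-$. Put
$$R=g^k\circ\psi\circ h\qquad\text{on }(x_0,p].$$
This map is increasing, because $h$ and $\psi$ are decreasing, and $R(p)=0$ by (5). Therefore all points of $\psi(h((x_0,p]))$ remain negative during their first $k-1$ iterates under $g$. So $R$ is a true iterate of $f$.

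By (4), $DR=K\lambda^k(1+o(1))$ uniformly, for a constant $K>0$. In particular
$$\tilde y:=R(x_0^+)=g^k(\psi(s^-))<0,\qquad \tilde y=O(p^2).$$
Define
$$\tilde\psi=g^k\circ\psi,\qquad \tilde g=R\circ g,\qquad \tilde\phi=R\circ g^k\circ\phi .$$

We have $g([\tilde y,0])\subset[p-|\tilde y|,p]\subset(x_0,p]$. Hence $\tilde g$ is defined on $[\tilde y,0)$, with $\tilde g(c^-)=c$ and $0<D\tilde g=O(\lambda^k)$. It follows that $\tilde g(\tilde y)/\tilde y\to0$.

Since $DR$ is asymptotically constant, uniformly for $x\in\tilde T$,
$$\frac{\tilde\phi(x)}{\tilde y}\longrightarrow\frac{1-\pi(x)}{1-\bar w}\in(0,1).$$
So $\tilde\phi$ is increasing and $\tilde\phi(\tilde T)\subset(\tilde y,\tilde g(\tilde y))$. This proves (G1).

The new orbit segments are concatenations of segments following $\phi$, $g$, $h$ and $\psi$, and these avoid $\mathcal C\cup H$. At the junctions, the sets in (G2) lie in compact subsets of $F^+$, $S^-$ or $F^-$, as shown above. This proves (G2).

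Finally, the segment following $h$ does not visit $F^-$. The maps $h$ and $\psi$ are decreasing and $g$ is increasing. So (G3) for the old segments implies (G3) for the new ones. ∎

We will apply Proposition 5.1 infinitely many times, starting from $\mu_*$. At each stage only finitely many open conditions have been achieved. Choose a closed ball about the current parameter on which they all hold. Take it inside the interior of the previous ball, with at most half its radius. At the common point of these balls, all the conditions hold simultaneously. We call this point the **limit parameter**.

## 6. Wandering intervals and attractors

Let $W$ be a finite word in $0,1$, possibly empty, and let $V\subset B$ be a nonempty open interval. Denote by $U(W,V)$ the set of points of $H$ that follow $W$ in $H_1\cup H_3$, then lie in $H_2$, and are then mapped into $V$. It is a nonempty open interval, independent of $\mu$.

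**Proof of Theorem A.** Items 1–3 were proved in Section 3.

Choose disjoint nondegenerate compact intervals $Q_1<Q_2<\cdots$ in $B$ that converge to a point $t_\infty\in B$. Split the positive integers into increasing sequences $m(j,1)<m(j,2)<\cdots$, one for each $j\ge1$.

For each $j$, choose a sequence $(x_{j,n})_{n\ge1}$ in $X_j$ all of whose tails are dense in $X_j$. Let $W_{j,n}$ be the word formed by the first $n$ symbols of $x_{j,n}$, and set
$$U_{m(j,n)}=U\big(W_{j,n},\ \operatorname{int}Q_{m(j,n+1)}\big).$$

Let $T_m$ be the closed convex hull of $\bigcup_{i\ge m}Q_i$. At stage $m$, apply Proposition 5.1 with $T=T_m$, $Q=Q_m$, $\tilde T=T_{m+1}$ and $U=U_m$. For the limit parameter, every $Q_m$ enters $U_m$.

Put $J_j=\operatorname{int}Q_{m(j,1)}$. Its orbit avoids $\mathcal C$ and passes successively through $Q_{m(j,2)},Q_{m(j,3)},\dots$. Its $n$-th stay in $H$ follows $W_{j,n}$ and ends in $H_2$. It leaves $H$ infinitely often and has arbitrarily long stays there, so its itinerary is not eventually periodic. Thus $J_j$ is a wandering interval. Write $A_j=\omega(J_j)$.

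At the beginning of its $n$-th stay, the orbit lies in the cylinder of length $n$ containing $x_{j,n}$. Hence $X_j\subset A_j$.

Conversely, suppose that points of the orbit converge to $z\in\Sigma$. Their remaining times in $H_1\cup H_3$ tend to infinity. During these times they follow the itineraries of points of $X_j$, since $X_j$ is forward invariant. So $z\in X_j$, and $A_j\cap\Sigma=X_j$.

Now consider $Z=(A_j\cap H)\setminus\Sigma$, which is relatively open in $A_j$. A point of $Z$ is a limit of orbit points whose remaining stay in $H$ is bounded. It therefore follows a finite word, reaches $H_2$, and is mapped to $t_\infty$. Every word length occurs, so $Z$ is infinite. The only point of $A_j$ in $H_2$ is the preimage of $t_\infty$, and this point is isolated in $A_j$.

An orbit dense in $A_j$ would visit $Z$ infinitely often, and so would pass twice through $t_\infty$. It would then be finite, although $A_j$ is infinite. Hence $A_j$ is not transitive. ∎

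**Proof of Theorem B.** Fix integers $1\le k(n)\le n+1$, for $n\ge0$, that take every positive value infinitely often.

We construct inductively good parameters with tapes $T_n$, and compact intervals $Y_v\subset B$ for $v\in\{0,1\}^n$. At stage $n$, suitable iterates will map the $Y_v$, without meeting $\mathcal C$, to pairwise disjoint intervals in $\operatorname{int}T_n$. Start with $\mu_*$ and any nondegenerate $Y_\emptyset\subset\operatorname{int}T_0$.

Given stage $n$, remove from each $Y_v$ its open middle part of relative length $4^{-n-1}$. This leaves two intervals $Y_{v0}$ and $Y_{v1}$.

For $e\in\{0,1\}^{n+1}$, enclose the current image of $Y_e$ in the interior of a compact interval $Q_e\subset\operatorname{int}T_n$, with the $Q_e$ pairwise disjoint. Choose a nondegenerate compact interval $T_{n+1}\subset T_n$ to the right of them all, and pairwise disjoint open intervals $V_e\subset T_{n+1}$. With $k=k(n)$, put
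$$W_e=\begin{cases}(0^k1)^{n+1}&\text{if }e_k=1,\\ \text{the empty word}&\text{if }e_k=0.\end{cases}$$

Apply Proposition 5.1 to the intervals $Q_e$ from left to right, so that $Q_e$ enters $U(W_e,V_e)$. Each time, the new tape is the convex hull of $T_{n+1}$ and the intervals not yet treated. Make the changes small enough that the image of $Y_e$ remains inside $Q_e$. This completes stage $n+1$.

Take the limit parameter and let
$$Y=\bigcap_{n\ge0}\ \bigcup_{v\in\{0,1\}^n}Y_v .$$
This is a Cantor set of measure $|Y_\emptyset|\prod_{n\ge0}(1-4^{-n-1})>0$, and its orbits avoid $\mathcal C$.

Let $x\in Y$ have code $v\in\{0,1\}^{\mathbb N}$, and let $z_k\in\Sigma$ be the periodic point $(0^k1)^\infty$. If $v_k=1$, the orbit of $x$ follows arbitrarily many consecutive copies of $0^k1$, so $z_k\in\omega(x)$. If $v_k=0$, none of its stays in $H$ contains the word $10^k1$, so $z_k\notin\omega(x)$. Therefore $\omega(x)$ determines $v$, and hence $x$. ∎

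**Proof of Theorem C.** Let $J_n$ be the maximal homterval containing $f^n(J)$. These intervals have different itineraries, so they are pairwise disjoint, and $f(J_n)\subset J_{n+1}$. Only finitely many of their closures meet $\mathcal C\cup\{0,1\}$.

Replacing $J$ by a late $J_n$, which does not change $\omega(J)$, we may assume two things: $J$ is a maximal homterval, and the closures of its iterates avoid $\mathcal C\cup\{0,1\}$.

Let $T_n$ be the component containing $J$ of
$$\{x\in(0,1):f^i(x)\notin\mathcal C\text{ for }0\le i<n\},$$
and put $I_n=f^n(T_n)$. The open intervals $T_n$ contain $\overline J$ and decrease to it. So each endpoint of $T_n$ changes infinitely often.

**Claim.** $|I_n|\to0$.

This is the Denjoy–Schwartz argument (see [MS]). Let $C$ be a Lipschitz constant for $\log|Df|$ on each branch. Take $n$ so large that $|T_n\setminus J|\le e^{-2C}|J|$.

Suppose that $m\le n$ and $|f^i(T_n)|\le2|f^i(J)|$ for all $i<m$. These lengths have sum at most $2$, so $f^m$ has distortion at most $e^{2C}$ on $T_n$. This gives $|f^m(T_n)|\le2|f^m(J)|$. By induction $|I_n|\le2|f^n(J)|$, which proves the claim.

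Replace each point $x$ by two germs $x^-<x^+$, keeping only $0^+$ and $1^-$ at the ends. With the order topology the germs form a compact space, on which $f$ induces an everywhere defined continuous map $\hat f$.

Let $\Gamma$ be the set of the $2\#\mathcal C$ germs at points of $\mathcal C$. For $\sigma\in\Gamma$, let $K(\sigma)$ be the closure of $\{\hat f^n(\sigma):n\ge0\}$. Since $\Gamma$ is finite, there is $\delta>0$ such that for all $\sigma,\sigma'\in\Gamma$:

$(*)$ if $K(\sigma)$ meets the one-sided $\delta$-neighborhood of $\sigma'$, then $\sigma'\in K(\sigma)$.

Say that there is a **cut** at time $n$ if $I_n$ meets $\mathcal C$. For large $n$, the claim shows that it does so in a single point. The part of $I_n$ containing $f^n(J)$ then has one surviving end and one new end. The inward germ at the new end is some $\sigma'\in\Gamma$.

We say that $\sigma'$ is **created** at this time, and that it **owns** this end until the end is cut off. The inward germ at an end of $I_n$ is thus an iterate of its owner. For large $n$ both ends have owners, and both owners are germs that are created infinitely often.

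At a late cut, the surviving end lies within $\delta$ of the new end $\sigma'$, on the side of $\sigma'$. If $\sigma$ owns the surviving end, then $(*)$ gives $K(\sigma')\subset K(\sigma)$.

Consequently, the union of the sets $K(\cdot)$ of the two owners is eventually non-increasing, and after each late cut it equals $K(\cdot)$ of the survivor. It takes only finitely many values. So it is eventually a fixed set $K(\sigma)$, where $\sigma$ is created infinitely often.

Since $|I_n|\to0$, the set $\omega(J)$ lies in the projection of $K(\sigma)$ to $[0,1]$. Since $\sigma$ is created infinitely often, the iterates of $J$ accumulate on $\sigma$ from its side. By continuity of $\hat f$, this gives the opposite inclusion. Hence $\omega(J)$ is the projection of $K(\sigma)$, and there are at most $2\#\mathcal C$ possibilities.

At the cuts that create $\sigma$, the surviving ends are points of $K(\sigma)$ different from $\sigma$, and they converge to $\sigma$. So $\sigma$ is recurrent. It is not periodic, since $\omega(J)$ is infinite. Thus $K(\sigma)$ is perfect, and the orbit of $\sigma$ meets $\Gamma$ only finitely often.

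A late iterate of $\sigma$ therefore projects to a point whose orbit avoids $\mathcal C$ and is dense in $\omega(J)$. Finally, $\omega(J)$ is perfect and nowhere dense, so it is a Cantor set. ∎
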